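\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Og}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\vi}{\varphi}
\newcommand{\va}{\varepsilon}
\newcommand{\da}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\nb}{\mathbf n}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The $L^p$-Bernstein inequality on $C^2$-domains]{A short proof of the $L^p$-Bernstein inequality on $C^2$-domains and an application to discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

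\begin{abstract}
Dai and Prymak proved a Bernstein type inequality in $L^p$, $0<p\le\infty$, for tangential and normal derivatives of all orders of algebraic polynomials on a compact $C^2$-domain. We give a short, self-contained proof of their theorem. It uses one explicit family of self-maps of the domain and elementary complex analysis. As an application, we extend their Marcinkiewicz type inequality to $0<p<1$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

For an algebraic polynomial $P$ of degree at most $n$, the classical inequalities of Bernstein and Markov can be written together as
\[
\bigl\|(\sqrt{1-x^2}+n^{-1})^rP^{(r)}\bigr\|_{L^p[-1,1]}\le C_{r,p}\,n^r\|P\|_{L^p[-1,1]},\qquad 0<p\le\infty;
\]
see \cite{DL}. Thus a derivative costs a factor $n$ inside the interval and $n^2$ near its ends. Dai and Prymak \cite{DP} showed that on a $C^2$-domain in $\RR^d$ only the normal derivatives behave in this way, while a tangential derivative costs a factor $n$ up to the boundary. The purpose of this paper is to give a short proof of their theorem.

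We begin with the class of domains. Let $d\ge2$, let $\|\cdot\|$ be the Euclidean norm, and let $B_r(x)$ be the open ball of radius $r$ about $x$.

\begin{defn}
A nonempty compact set $\Og\subset\RR^d$ is a $C^2$-domain if its boundary $\Ga$ is locally the zero set of a $C^2$-function with nonvanishing gradient, and there is $\kappa>0$ such that the outer unit normals $\nb_\eta$ satisfy
\begin{equation}\label{balls}
B_\kappa(\eta-\kappa\nb_\eta)\subset\Og,\qquad B_\kappa(\eta+\kappa\nb_\eta)\subset\RR^d\setminus\Og,\qquad \eta\in\Ga.
\end{equation}
\end{defn}

Such a domain is fixed from now on. The letter $C$ stands for constants $\ge1$ that depend only on $\Og$ and need not be the same at each occurrence. For $n\ge1$, let $\Pi_n^d$ be the space of real polynomials on $\RR^d$ of total degree at most $n$. We write $\p_a=a\cdot\nabla$ and
\[
\vi_{n,\Ga}(x):=\sqrt{\dist(x,\Ga)}+n^{-1},\qquad x\in\Og.
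\]
As in \cite{DP}, for $\mu\ge\sqrt{\diam\Og}+1$ we put
\[
\mathcal D_{n,\mu}^{l_1,l_2}f(x):=\max\bigl|\p_\tau^{l_1}\p_{\nb_\eta}^{l_2}f(x)\bigr|,
\]
where the maximum is over all $\eta$ and $\tau$ such that
\begin{equation}\label{admissible}
\eta\in\Ga,\qquad\|\eta-x\|\le\mu\vi_{n,\Ga}(x),\qquad\|\tau\|=1,\qquad\tau\cdot\nb_\eta=0.
\end{equation}
The following is the main theorem of \cite{DP}, with a more explicit constant.

\begin{thm}\label{main}
Let $\Og\subset\RR^d$ be a compact $C^2$-domain and $\mu\ge\sqrt{\diam\Og}+1$. Let $r,j,l\ge0$ be integers and $m=r+j+l$. Then for all $f\in\Pi_n^d$ and $0<p\le\infty$,
\begin{equation}\label{bern}
\bigl\|\vi_{n,\Ga}^j\,\mathcal D_{n,\mu}^{r,j+l}f\bigr\|_{L^p(\Og)}\le C^{m+1+1/p}\,m!\,\mu^r\;n^{r+j+2l}\,\|f\|_{L^p(\Og)}.
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}[\rm (i)]
\item As in \cite{DP}, the constant depends on $p$ only as $p\to0$. Its dependence on the order of differentiation is left implicit in the statement there, and cannot be removed: take $f=x_1^n$, $r=n$, $j=l=0$ and $p=\infty$ on the ball $\|x\|\le1/3$.
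\item Mixed tangential derivatives are covered by the same proof; see Lemma~\ref{cauchy}.
\item Only \eqref{balls} is used, so the proof also applies to $C^{1,1}$-domains (see \cite{LP}).
\end{enumerate}
\end{rem}

Our application concerns discretization of the $L^p$-norm. It is stated in terms of the metric
\[
\rho(x,y):=\|x-y\|+\bigl|\sqrt{\dist(x,\Ga)}-\sqrt{\dist(y,\Ga)}\bigr|,\qquad x,y\in\Og.
\]

\begin{thm}\label{MZ}
For $0<p\le\infty$ there is $\theta>0$, depending only on $\Og$ and $\min\{p,1\}$, with the following property. If $\Og$ is partitioned into measurable sets $R_1,\dots,R_M$ of $\rho$-diameter at most $\theta/n$, and $\xi_i\in R_i$, then
\[
\frac12\|f\|_{L^p(\Og)}\le\Bigl(\sum_{i=1}^M|R_i|\,|f(\xi_i)|^p\Bigr)^{1/p}\le\frac32\|f\|_{L^p(\Og)},\qquad f\in\Pi_n^d.
\]
Here $|R_i|$ is the Lebesgue measure of $R_i$, and for $p=\infty$ the middle term is $\max_i|f(\xi_i)|$.
\end{thm}

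For $p\ge1$ this is due to Dai and Prymak \cite{DP}, who note that their argument does not reach $p<1$.

Let us describe the method and the plan of the paper. Suppose that $T_z$ is a family of maps, quadratic in the parameter $z$, which for small real $z$ send $\Og$ into itself without compressing volume much. Then $z\mapsto f\circ T_z$ is a polynomial of degree at most $2n$ with values in $L^p(\Og)$, and its size on a real cube is controlled by $\|f\|_{L^p(\Og)}$. Such a bound persists for complex $z$ of size $1/n$. In Section~\ref{sec:maps} we write down a suitable family. In Section~\ref{sec:PP} we use it to bound the $L^p$-norm of the maximum of $|f|$ over a small complex neighborhood of each point. Theorem~\ref{main} then follows from Cauchy's estimate (Section~\ref{sec:bern}), and Theorem~\ref{MZ} from the Schwarz lemma (Section~\ref{sec:MZ}).

We close with a discussion of earlier work. The proof in \cite[Sections~2--6]{DP} covers the boundary by graph domains and compares two metrics on them. It then introduces parabolic coordinates in the plane and applies the univariate Bernstein inequality with doubling weights. Higher derivatives require an induction based on Fa\`a di Bruno's formula and a Vandermonde system, and dimensions $d\ge3$ require slicing and Kemperman's identity. The extension of the first order inequality to $C^\alpha$-domains by Dai, Kro\'o and Prymak \cite{DKP} starts from the same planar argument, and we know of no other proof of Theorem~\ref{main}. None of these steps is needed here. All orders, dimensions and exponents are treated at once, and no polynomial inequality is quoted, even in one variable.

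Several of our ingredients are borrowed. The use of parabolas lying in the domain comes from \cite{DP}, and has a precursor in the inscribed ellipses of Sarantopoulos \cite{Sa}. In \cite{DP} the parabolas are attached to boundary points and serve as coordinate curves, so the Jacobian degenerates. We attach a quadratic map to \emph{every} point of $\Og$ and change variables in that point, with the parameter frozen. This is the main source of the simplification. Dyadic boundary layers are used in \cite[Section~3]{DKP}. Lemma~\ref{cube} is a local form of the classical argument of Plancherel and P\'olya \cite{PP}, \cite[Chapter~6]{Bo}. Our maximal function is a relative of those of Peetre \cite{Pe} and, for spherical polynomials, of Dai \cite{Da}. Complex neighborhoods and Cauchy's estimate were used by Berman and Ortega-Cerd\`a \cite{BO} to prove $L^p$-Bernstein inequalities on compact algebraic manifolds.

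\section{A quadratic family of self-maps of a $C^2$-domain}\label{sec:maps}

This section contains all the geometry that we need. We fix $n$ and write $\vi=\vi_{n,\Ga}$. For complex vectors, $a\cdot b=\sum_ia_ib_i$ is the bilinear product and $\|a\|^2=\sum_i|a_i|^2$. The signed distance
\[
\da(x):=\dist(x,\RR^d\setminus\Og)-\dist(x,\Og),\qquad x\in\RR^d,
\]
is Lipschitz, equals $\dist(x,\Ga)$ on $\Og$, and is negative outside $\Og$.

First we extend the inner normal to all of $\Og$. For $\xi,\eta\in\Ga$, the inner ball in \eqref{balls} at either point misses the outer ball at the other. Hence $\|\xi-\eta\pm\kappa(\nb_\xi+\nb_\eta)\|^2\ge4\kappa^2$ for both signs. Averaging the two inequalities gives
\[
\|\xi-\eta\|^2\ge\kappa^2\bigl(4-\|\nb_\xi+\nb_\eta\|^2\bigr)=\kappa^2\|\nb_\xi-\nb_\eta\|^2.
\]
(This is the four ball lemma of Lewicka and Peres \cite{LP}.) Therefore McShane's formula $N_i(x):=\min_{\eta\in\Ga}\bigl(\kappa^{-1}\|x-\eta\|-(\nb_\eta)_i\bigr)$ defines a bounded Lipschitz map $N:\Og\to\RR^d$ with $N(\eta)=-\nb_\eta$ on $\Ga$. Comparison with a nearest boundary point shows that
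\begin{equation}\label{unit}
\bigl|\,\|N(x)\|^2-1\bigr|\le C\da(x),\qquad x\in\Og.
\end{equation}

Next we split $\Og$ into the layers
\[
\Og_k:=\{x\in\Og:\ 2^k\le n\vi(x)<2^{k+1}\},\qquad k=0,1,\dots,
\]
and set $\ld(x):=(2^k-1)/n$ on $\Og_k$. This step function is a substitute for $\sqrt\da$:
\begin{equation}\label{lambda}
0\le\ld(x)\le\sqrt{\da(x)},\qquad\vi(x)\le2\bigl(\ld(x)+n^{-1}\bigr).
\end{equation}

\begin{defn}
Let $A\ge1$. For $x\in\Og$ and $z=(v,s)\in\CC^d\times\CC$, put
\begin{equation}\label{T}
T_z(x):=x+v+\bigl(A\,z\cdot z+\ld(x)s-v\cdot N(x)\bigr)N(x).
\end{equation}
We also attach to $x$ the following norm on $\CC^d$:
\[
\|\zeta\|_x:=n\|\zeta\|+\frac{n\,|\zeta\cdot N(x)|}{\vi(x)}.
\]
\end{defn}

For real $z$, the map $T_z$ moves a point along the boundary by the tangential part of $v$, and in the normal direction by $\ld s$. The inward push $A\|z\|^2$ keeps it in the domain. Here is the main result of this section.

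\begin{prop}\label{maps}
There are $A\ge1$ and $\va,c_0\in(0,1)$, depending only on $\Og$, for which the following hold.
\begin{enumerate}[\rm (i)]
\item If $z\in[-\va,\va]^{d+1}$, then $T_z(\Og)\subset\Og$, and for every Borel function $g\ge0$,
\[
\int_\Og g(T_z(x))\,dx\le C\log(2+n\|z\|)\int_\Og g(y)\,dy.
\]
\item If $x\in\Og$, $\zeta\in\CC^d$ and $\|\zeta\|_x\le c_0$, then $x+\zeta=T_z(x)$ for some $z\in\CC^{d+1}$ with $\max_i|z_i|\le\va/(2n)$.
\end{enumerate}
\end{prop}

The proof uses a Taylor formula for the distance.

\begin{lem}\label{taylor}
For $x\in\Og$ and $w\in\RR^d$,
\[
|\da(x+w)-\da(x)-w\cdot N(x)|\le C\bigl(\|w\|^2+\da(x)\|w\|\bigr).
\]
\end{lem}

\begin{proof}
The left side is at most $C\|w\|$, so we may assume that $h:=\da(x)\le\kappa/2$. Let $\eta\in\Ga$ be nearest to $x$ and put $\nu=-\nb_\eta$. Then $x=\eta+h\nu$ and $\|N(x)-\nu\|\le Ch$. The signed distance increases with the set, so \eqref{balls} gives
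\[
\kappa-\|w-(\kappa-h)\nu\|\le\da(x+w)\le\|w+(\kappa+h)\nu\|-\kappa.
\]
For $a>0$ we have
\[
\|w\pm a\nu\|\le\frac{a^2+\|w\pm a\nu\|^2}{2a}=a\pm w\cdot\nu+\frac{\|w\|^2}{2a}.
\]
Taking $a=\kappa\pm h$, we get $|\da(x+w)-h-w\cdot\nu|\le\|w\|^2/\kappa$. Replacing $\nu$ by $N(x)$ costs at most $Ch\|w\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{maps}]
(i) Let $z=(v,s)$ be real with $A\|z\|\le1$. Until $A$ is chosen, all constants are independent of it. Write $T_z(x)=x+w$, where
\[
w=v+qN(x),\qquad q=A\|z\|^2+\ld(x)s-v\cdot N(x).
\]
Then $|q|+\|w\|\le C\|z\|$ and
\[
w\cdot N(x)=A\|z\|^2+\ld(x)s+q\bigl(\|N(x)\|^2-1\bigr).
\]
By Lemma~\ref{taylor}, \eqref{unit}, \eqref{lambda} and the bound $\da\le C\sqrt\da$ on $\Og$,
\[
\bigl|\da(T_z(x))-\da(x)-A\|z\|^2\bigr|\le C\bigl(\|z\|^2+\sqrt{\da(x)}\,\|z\|\bigr)\le\tfrac12\da(x)+C_0\|z\|^2,
\]
where $C_0\ge1$ depends only on $\Og$. We choose $A=C_0$ and obtain
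\begin{equation}\label{depth}
\tfrac12\da(x)\le\da(T_z(x))\le\tfrac32\da(x)+2A\|z\|^2.
\end{equation}
In particular, $T_z(x)\in\Og$.

On each layer $\Og_k$ the function $\ld$ is constant, so the map $x\mapsto w$ is Lipschitz there with constant $C\|z\|$. Choose $\va\in(0,1/A)$ so small that $A\|z\|\le1$ and this Lipschitz constant is at most $1/2$ for all $z\in[-\va,\va]^{d+1}$. For such $z$, the restriction of $T_z$ to $\Og_k$ is injective and has a $2$-Lipschitz inverse. A $2$-Lipschitz map multiplies Lebesgue measure by at most $2^d$, and hence
\begin{equation}\label{layer}
\int_{\Og_k}g(T_z(x))\,dx\le2^d\int_{T_z(\Og_k)}g(y)\,dy.
\end{equation}
If $y\in T_z(\Og_k)$, then \eqref{depth} gives
\[
2^{k-1}\le n\vi(y)\le C(1+n\|z\|)2^k.
\]
For a given $y$, at most $C\log(2+n\|z\|)$ integers $k$ satisfy this. Summing \eqref{layer} over $k$ proves (i).

(ii) Let $c_0=\va^2/36$ and write $\ld=\ld(x)$. We take $v=\zeta$, so that $\|v\|\le c_0/n\le\va/(2n)$. By \eqref{T}, we have $T_{(v,s)}(x)=x+\zeta$ whenever
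\[
As^2+\ld s+b=0,\qquad\text{where } b:=A\,\zeta\cdot\zeta-\zeta\cdot N(x).
\]
Since $Ac_0\le1$, it follows from \eqref{lambda} that
\[
|b|\le\frac{Ac_0^2}{n^2}+\frac{c_0\vi(x)}n\le\frac{3c_0}n\Bigl(\ld+\frac1n\Bigr).
\]
Let $s,s'\in\CC$ be the two roots, with $|s|\le|s'|$. From $|b|=A|ss'|$ and $\ld=A|s+s'|\le2A|s'|$ we get $|s|^2\le|b|$ and $\ld|s|\le2|b|$. Thus
\[
|s|(\ld+|s|)\le3|b|\le\frac{\va^2}{4n}\Bigl(\ld+\frac1n\Bigr)\le\frac{\va}{2n}\Bigl(\ld+\frac{\va}{2n}\Bigr),
\]
which forces $|s|\le\va/(2n)$.
\end{proof}

\section{Plancherel--P\'olya type inequality on $C^2$-domains}\label{sec:PP}

We keep $A$, $\va$ and $c_0$ from Proposition~\ref{maps}. For $f\in\Pi_n^d$, regarded as a polynomial on $\CC^d$, define
\[
f^*(x):=\max\bigl\{|f(x+\zeta)|:\ \zeta\in\CC^d,\ \|\zeta\|_x\le c_0\bigr\},\qquad x\in\Og.
\]
This function is continuous, because the norm $\|\cdot\|_x$ depends continuously on $x$. Both theorems of the introduction will be derived from the next estimate.

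\begin{thm}\label{max}
If $f\in\Pi_n^d$ and $0<p\le\infty$, then
\[
\|f^*\|_{L^p(\Og)}\le C^{1+1/p}\|f\|_{L^p(\Og)}.
\]
\end{thm}

We need one lemma, which passes from real to complex parameters. For $t\in\RR^{d+1}$, put
\[
\sigma(t):=\Bigl(\va\sin\frac{t_1}n,\dots,\va\sin\frac{t_{d+1}}n\Bigr),\qquad d\omega(t):=\prod_{i=1}^{d+1}\frac{dt_i}{1+t_i^2}.
\]

\begin{lem}\label{cube}
Let $P$ be a polynomial on $\CC^{d+1}$ of degree at most $2n$, and let $0<p<\infty$. If $\max_i|z_i|\le\va/(2n)$, then
\[
|P(z)|^p\le C^{1+p}\int_{\RR^{d+1}}|P(\sigma(t))|^p\,d\omega(t).
\]
\end{lem}

\begin{proof}
It suffices to prove the analogous inequality for complex polynomials of one variable, and to apply it to each variable in turn. So let $P$ be univariate, let $|z|\le\va/(2n)$, and set $F(u):=P(\va\sin(u/n))$. Then $P(z)=F(u_0)$ for $u_0=n\arcsin(z/\va)$. The Taylor coefficients of $\arcsin$ are nonnegative, so $|u_0|\le n\arcsin\frac1{2n}\le1$. Since $|F|^p$ is subharmonic, the mean value inequality on the disc $|u-u_0|\le1$ gives
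\begin{equation}\label{submean}
|P(z)|^p\le\frac1\pi\int_{-2}^2\int_{-2}^2|F(a+\ii b)|^p\,da\,db.
\end{equation}

The function $F$ is a finite linear combination of exponentials $e^{\ii\beta u}$ with $\beta\in[-2,2]$. Hence the continuous subharmonic functions $|e^{2\ii u}F(u)|^p$ and $|e^{-2\ii u}F(u)|^p$ are bounded in the upper and the lower half-plane, respectively. Each is therefore majorized there by the Poisson integral of its boundary values:
\[
|F(a+\ii b)|^p\le\frac{e^{2p|b|}}\pi\int_\RR\frac{|b|}{(t-a)^2+b^2}\,|F(t)|^p\,dt,\qquad b\ne0.
\]
For $0<|b|\le2$, the integral $\int_{-2}^2\frac{|b|\,da}{(t-a)^2+b^2}$ is at most $\pi$ for all $t$, and at most $32/t^2$ for $|t|\ge4$. Substitution into \eqref{submean} yields
\[
|P(z)|^p\le Ce^{4p}\int_\RR|F(t)|^p\,\frac{dt}{1+t^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
Let $p<\infty$. For fixed $x\in\Og$, the function $z\mapsto f(T_z(x))$ is a polynomial of degree at most $2n$. By Proposition~\ref{maps}(ii) and Lemma~\ref{cube},
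\[
f^*(x)^p\le C^{1+p}\int_{\RR^{d+1}}\bigl|f(T_{\sigma(t)}(x))\bigr|^p\,d\omega(t).
\]
Note that $\sigma(t)\in[-\va,\va]^{d+1}$ and $n\|\sigma(t)\|\le\|t\|$. We integrate over $x\in\Og$ and use Tonelli's theorem and Proposition~\ref{maps}(i) to get
\[
\|f^*\|_{L^p(\Og)}^p\le C^{1+p}\,\|f\|_{L^p(\Og)}^p\int_{\RR^{d+1}}\log(2+\|t\|)\,d\omega(t).
\]
The last integral is finite, since $\log(2+\|t\|)\le\sum_i\log(2+|t_i|)$. The case $p=\infty$ follows on letting $p\to\infty$, as $f^*$ is continuous and $\Og$ is the closure of its interior.
\end{proof}

\section{Bernstein type inequality on $C^2$-domains}\label{sec:bern}

To prove Theorem~\ref{main}, we observe that $f^*$ controls every derivative of $f$ pointwise.

\begin{lem}\label{cauchy}
If $f\in\Pi_n^d$, $x\in\Og$, $m\ge0$ and $a_1,\dots,a_m\in\RR^d\setminus\{0\}$, then
\[
|\p_{a_1}\cdots\p_{a_m}f(x)|\le C^m\,m!\,\|a_1\|_x\cdots\|a_m\|_x\,f^*(x).
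\]
\end{lem}

\begin{proof}
The case $m=0$ is trivial. For $m\ge1$, the polynomial $u\mapsto f(x+u_1a_1+\dots+u_ma_m)$ is bounded by $f^*(x)$ on the polydisc $|u_i|\le c_0/(m\|a_i\|_x)$, $1\le i\le m$. Its coefficient of $u_1\cdots u_m$ is $\p_{a_1}\cdots\p_{a_m}f(x)$. Cauchy's estimate gives the claim with the constant $(m/c_0)^m\le(e/c_0)^m\,m!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x\in\Og$, and let $\eta$ and $\tau$ satisfy \eqref{admissible}. Since $N$ is Lipschitz and $\tau\cdot N(\eta)=0$,
\[
|\tau\cdot N(x)|\le\|N(x)-N(\eta)\|\le C\mu\vi(x).
\]
As $N$ and $\vi$ are bounded and $\mu\ge1$, we conclude that
\[
\|\tau\|_x\le C\mu n,\qquad\|\nb_\eta\|_x\le\frac{Cn}{\vi(x)}.
\]
Apply Lemma~\ref{cauchy} to $r$ copies of $\tau$ and $j+l$ copies of $\nb_\eta$, use $\vi(x)^{-l}\le n^l$, and take the maximum over $\eta$ and $\tau$. This gives
\[
\vi(x)^j\,\mathcal D_{n,\mu}^{r,j+l}f(x)\le C^m\,m!\,\mu^r\,n^{r+j+2l}f^*(x),\qquad x\in\Og.
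\]
Now \eqref{bern} follows from Theorem~\ref{max}.
\end{proof}

\section{Marcinkiewicz type inequality}\label{sec:MZ}

The function $f^*$ also controls the local oscillation of $f$, and this gives our application.

\begin{proof}[Proof of Theorem~\ref{MZ}]
Let $0<\theta\le1$, and let $x,y\in\Og$ satisfy $\rho(x,y)\le\theta/n$. Put $w=y-x$. Then $\|w\|\le\theta/n$ and
\[
|\da(y)-\da(x)|\le\frac\theta n\Bigl(2\sqrt{\da(x)}+\frac\theta n\Bigr)\le\frac{2\theta\vi(x)}n.
\]
Lemma~\ref{taylor} gives $|w\cdot N(x)|\le C\theta\vi(x)/n$. Hence $\|w\|_x\le C_1\theta$, where $C_1$ depends only on $\Og$. Assume that $C_1\theta<c_0$. The function $u\mapsto f(x+uw)-f(x)$ vanishes at $0$ and is bounded by $2f^*(x)$ on the disc $|u|\le c_0/(C_1\theta)$. The Schwarz lemma at $u=1$ yields
\[
|f(y)-f(x)|\le C\theta f^*(x).
\]
Let $g$ be the step function equal to $f(\xi_i)$ on $R_i$. Then $|g-f|\le C\theta f^*$ everywhere on $\Og$. With $\gamma=\min\{p,1\}$, Theorem~\ref{max} gives
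\[
\Bigl|\,\|g\|_{L^p(\Og)}^\gamma-\|f\|_{L^p(\Og)}^\gamma\Bigr|\le\|g-f\|_{L^p(\Og)}^\gamma\le\bigl(C^{1+1/\gamma}\theta\bigr)^\gamma\|f\|_{L^p(\Og)}^\gamma,
\]
where the supremum norm is used if $p=\infty$. Since $\|g\|_{L^p(\Og)}$ is the discrete norm in the statement, it remains to take $\theta$ small in terms of $\Og$ and $\gamma$.
\end{proof}

\end{document}
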